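\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\zl}{\zeta^{\mathfrak{l}}}
\newcommand{\imot}{\mathrm{I}^{\mathfrak{m}}}
\newcommand{\il}{\mathrm{I}^{\mathfrak{l}}}
\newcommand{\ibl}{\mathrm{I}^{\mathfrak{bl}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\D}{D}

\begin{document}

\title[A short evaluation of $\zeta(2,\ldots,2,4,2,\ldots,2)$]{A short evaluation of $\zeta(2,\ldots,2,4,2,\ldots,2)$, and the relations among double zeta values}
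\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlton and Keilthy evaluated $\zeta(2,\ldots,2,4,2,\ldots,2)$ in terms of double zeta values. They deduced that two block graded relations account for all relations among motivic double zeta values of even weight modulo products, including those attached to cusp forms. We give short proofs of both results. The evaluation comes from the Fourier expansion of a double cotangent integral, and uses no relations among alternating or regularised multiple zeta values. It has the same shape as Zagier's formula for $\zeta(2,\ldots,2,3,2,\ldots,2)$, so that its motivic lift can be checked term by term. The same calculation gives the Galois descent of the double $t$ values with even arguments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The multiple zeta values (MZVs) are the real numbers
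\[
\zeta(k_1,\ldots,k_d)\coloneqq\sum_{0<n_1<\cdots<n_d}\frac{1}{n_1^{k_1}\cdots n_d^{k_d}}\,,\qquad k_i\geq1,\ k_d\geq2\,,
\]
where $d$ is the depth and $k_1+\cdots+k_d$ the weight. Their relations are most easily studied through the motivic lifts $\zm$, for which questions of transcendence do not arise \cite{Brown}. Even there, depth two is subtle, since each cusp form for $\mathrm{SL}_2(\Z)$ gives a relation among double zeta values by way of its period polynomial \cite{GKZ}.

Charlton and Keilthy \cite{CK} explained these relations by means of the block filtration \cite{Charlton,Keilthy}. Their link between depth two and block degree two is an explicit evaluation of $\zeta(\{2\}^a,4,\{2\}^b)$, where $\{2\}^a$ stands for $a$ copies of $2$. Our aim is to prove the evaluation and its consequence directly. Put
\begin{gather*}
G_c(x,y)\coloneqq\sum_{a,b\geq0}(-1)^{a+b}\zeta(\{2\}^a,c,\{2\}^b)x^{2a}y^{2b}\,,\\
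S(x)\coloneqq\frac{\sin\pi x}{\pi}\,,\qquad
E(x)\coloneqq\sum_{k\geq1}\zeta(2k)x^{2k-1}=\frac1{2x}-\frac\pi2\cot\pi x\,,
\end{gather*}
and collect the double zeta values of even weight in the series
\begin{align*}
Z(x,z)&\coloneqq\sum_{\substack{k\geq1,\ l\geq2\\ k+l\text{ even}}}\big(\zeta(k,l)+\tfrac12\zeta(k+l)\big)x^{k-1}z^{l-1}\,,\\
W(x,z)&\coloneqq Z(x,z)+\frac\pi2E(x)\cot\pi z\,.
\end{align*}
We write $f^+$ and $f^-$ for the parts of a series $f$ that are even, respectively odd, in every variable. Thus $W^\pm(x,z)=\frac12(W(x,z)\pm W(x,-z))$. Throughout,
\[
u\coloneqq\frac{x+y}2\,,\qquad v\coloneqq\frac{x-y}2\,.
\]

\begin{thm}\label{thm:eval}
We have
\begin{equation}\label{eq:main}
\begin{aligned}
\tfrac12x^2y\,G_4(x,y)={}&S(x)\big[W^-(v,u)-W^-(u,v)-W(x,x+y)+W(x,x-y)\big]\\
&-S(y)\big[W(y,y+x)+W(y,y-x)-2W(y,y)\big]\,.
\end{aligned}
\end{equation}
The same identity holds for motivic MZVs, with $\pi^2$ read as $6\zm(2)$.
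\end{thm}

This is the evaluation of \cite[Theorems A.5--A.7 and Appendix B]{CK}, in a more compact arrangement. Appendix~\ref{sec:coeff} gives the closed formula for each coefficient, with all product terms, and the version for zeta star values. Remark~\ref{rem:compare} converts the double zeta terms into those of \cite{CK}. We do not rearrange the products of single zeta values into the form printed there.

For the second result, let $\cD_n$ be the span of the motivic double zeta values $\zl(k,l)$ of weight $2n+2$, taken modulo products. The MZVs of this weight and of block degree two are encoded, modulo products, by a polynomial $\phi_n(x_1,x_2,x_3)$ of degree $2n$ (see Section~\ref{sec:block}). Keilthy \cite{Keilthy} showed that $f=\phi_n$ satisfies a dihedral symmetry and a differential equation,
\begin{gather}
f(x_1,x_2,x_3)=f(x_2,x_3,x_1)=-f(x_3,x_2,x_1)\,,\label{eq:dih}\\
\sum_{i}\frac{\partial^4f}{\partial x_i^4}-2\sum_{i<j}\frac{\partial^4f}{\partial x_i^2\partial x_j^2}=0\,.\label{eq:diff}
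\end{gather}
These are Relations 1 and 3 of \cite{CK}. Let $V_n$ be the space of their solutions in $\Q[x_1^2,x_2^2,x_3^2]$ that are homogeneous of degree $2n$.

\begin{thm}\label{thm:rel}
Let $n\geq1$. The coefficients of $\phi_n^+$ span $\cD_n$, and
\begin{equation}\label{eq:dictionary}
\phi_n^+(x,0,y)=-4\sum_{\substack{a+b=n\\ a\geq0,\ b\geq1}}\zl(2a+1,2b+1)x^{2a}y^{2b}\,.
\end{equation}
The map $\lambda\mapsto\lambda(\phi_n^+)$ is an isomorphism from the dual space $\cD_n^\vee$ onto $V_n$, and both spaces have dimension $\lfloor n/3\rfloor$.
\end{thm}

So a linear relation holds among the coefficients of $\phi_n^+$ exactly when it holds for every element of $V_n$. In other words, \eqref{eq:dih} and \eqref{eq:diff} give all relations among motivic double zeta values of even weight modulo products, which is \cite[Proposition 3.5]{CK}.

The only earlier proof of the evaluation that we know is the original one. It passes to zeta star values, applies Zhao's generalised 2-1 theorem and Panzer's parity theorem in depth three, and returns from alternating to classical MZVs by a dihedral symmetry and a generalised doubling relation. Two intermediate identities are then lifted to motivic alternating MZVs.

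We start instead from an integral. The method is that of Lai, Lupu and Orr \cite{LLO} for Zagier's formula \cite{Zagier} (see also Akhilesh \cite{Akhilesh}), and the integral itself is also a case of a general identity of Hirose and Sato \cite{HS}. We include its short proof. Our contribution is the evaluation of this integral. Fourier expansion turns it into sums over $(m,n)\in\Z^2$, of which only one alternates, namely
\[
\sum_{m,n}\frac{(-1)^{m+n}\sgn(mn)}{(x+m)^2-(y+n)^2}\,.
\]
This is twice the sum over even $m+n$, minus the sum without the sign $(-1)^{m+n}$. Factorising the denominator evaluates the first in classical double zeta values, and partial fractions evaluate the second. This one step replaces the Galois descent of \cite{CK}.

Like \cite{CK}, we use Brown's motivic form of Zagier's formula for the motivic lift, but we need no binomial identities and no alternating motivic MZVs. For Theorem~\ref{thm:rel} we keep the idea of taking even parts, which is due to \cite{CK} and was extended to higher depth in \cite{Keilthy2}. Two lemmas on polynomials replace the character computation and the appeal to the known dimension of $\cD_n$.

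Section~\ref{sec:motivic} collects the background on motivic MZVs and blocks. Section~\ref{sec:relations} deduces Theorem~\ref{thm:rel} from Theorem~\ref{thm:eval}. Section~\ref{sec:proofs}, which is independent of Section~\ref{sec:relations}, proves Theorem~\ref{thm:eval}; its analytic part can be read straight away. Section~\ref{sec:t} treats double $t$ values.

\section{Motivic multiple zeta values and the block relations}\label{sec:motivic}

\subsection{The motivic derivations}
The facts in this subsection are from \cite[\S\S2--4]{Brown}. The algebra $\cH$ of motivic MZVs is graded by weight and has a period homomorphism to $\mathbb{R}$. In weight $N\geq1$ it is spanned by iterated integrals $\imot(a_0;a_1,\ldots,a_N;a_{N+1})$ with $a_i\in\{0,1\}$. These vanish if $a_0=a_{N+1}$ or if $a_1=\cdots=a_N$. They are unchanged by $a_i\mapsto1-a_i$, and are multiplied by $(-1)^N$ when the word is reversed. We have
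\begin{align}
\zm(k_1,\ldots,k_d)&=(-1)^d\,\imot(0;1,\{0\}^{k_1-1},\ldots,1,\{0\}^{k_d-1};1)\,,\notag\\
\imot(0;\{0\}^j,1,\{0\}^i;1)&=(-1)^{j+1}\binom{i+j}{i}\zm(i+j+1)\,.\label{eq:depthone}
\end{align}
We set $\zm(k)=0$ for $k\leq1$. Both $\zm(2k)$ and $\zm(\{2\}^k)$ lie in $\Q\,\zm(2)^k$.

Let $\cL$ be the quotient of $\cH_{>0}$ by products and by $\zm(2)$, and mark images in $\cL$ by $\mathfrak{l}$. For $r\geq1$, Goncharov's coaction gives a derivation $\D_{2r+1}\colon\cH\to\cL_{2r+1}\otimes\cH$, which sends $\imot(a_0;a_1,\ldots,a_N;a_{N+1})$ to
\[
\sum_{p=0}^{N-2r-1}\il(a_p;a_{p+1},\ldots,a_{p+2r+1};a_{p+2r+2})\otimes\imot(a_0;a_1,\ldots,a_p,a_{p+2r+2},\ldots,a_N;a_{N+1})\,.
\]
Composing with a linear form on $\cL_{2r+1}$ that sends $\zl(2r+1)$ to $1$, we get a derivation $\partial_r$ of $\cH$. It kills the even zeta values, and
\[
\partial_rA(x)=x^{2r}\,,\qquad\text{where}\quad A(x)\coloneqq\sum_{j\geq1}\zm(2j+1)x^{2j}\,.
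\]
Let $\cH'$ be the subalgebra of those $\xi$ with $\D_{2r+1}\xi=\zl(2r+1)\otimes\partial_r\xi$ for all $r$. It contains the single zeta values. We need the following case of Brown's description of the kernel of the derivations.

\begin{thm}[{\cite[Theorem 3.3]{Brown}}]\label{thm:brown}
An element of $\cH'$ of even weight $N\geq2$ that is killed by every $\partial_r$ lies in $\Q\,\zm(N)$. In particular, it is zero if its period is zero.
\end{thm}

We also need the evaluation \cite[Lemma 3.8]{Brown}
\begin{equation}\label{eq:zeta1}
\il(0;0,\{1,0\}^r;1)=2\zl(2r+1)\,,
\end{equation}
and Zagier's formula \cite{Zagier} in its motivic form \cite[Theorem 4.3]{Brown}. As an identity of generating series, the latter reads
\begin{equation}\label{eq:zagier}
\begin{aligned}
x^2y\,G_3(x,y)={}&S(x)\big[A(v)-A(u)+A(x+y)-A(x-y)\big]\\
&-S(y)\big[A(y+x)+A(y-x)-2A(y)\big]\,.
\end{aligned}
\end{equation}
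Here, and in the rest of Sections~\ref{sec:motivic} and~\ref{sec:relations}, all series have motivic coefficients.

\subsection{Double zeta values}
The next two lemmas are standard. We prove them in the form that we shall use.

\begin{lem}\label{lem:dZ}
The coefficients of $Z$ lie in $\cH'$, and
\[
\partial_rZ(x,z)=\big(x^{2r}-(z-x)^{2r}\big)\big(A(z)-A(x)\big)\,.
\]
\end{lem}

\begin{proof}
Consider $\zm(k,l)=\imot(0;1,\{0\}^{k-1},1,\{0\}^{l-1};1)$ with $k+l$ even. A subword contributes to $\D_{2r+1}$ only if its ends differ and its interior contains a $1$. By parity it is not the whole word. It therefore runs from the initial $0$ to the second $1$, or from the first $1$ into $\{0\}^{l-1}$, or from $\{0\}^{k-1}$ to the final $1$. By \eqref{eq:depthone}, these three cases give
\[
\bigg(\delta_{k,2r+1}+(-1)^k\binom{2r}{k-1}-(-1)^l\binom{2r}{l-1}\bigg)\zl(2r+1)\otimes\zm(k+l-2r-1)\,.
\]
So $\partial_r\zm(k,l)$ is the coefficient of $x^{k-1}z^{l-1}$ in $x^{2r}A(z)-(z-x)^{2r}(A(z)-A(x))$. As $Z$ has no terms with $l=1$, it remains to subtract the value $x^{2r}A(x)$ at $z=0$.
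\end{proof}

Let $\cP\subset\cH$ be the subalgebra generated by the single zeta values. We write $\equiv$ for equality of coefficients in the $\Q[\zm(2)]$-module $\cH/\cP$. In positive even weight this implies equality in $\cL$.

\begin{lem}\label{lem:sym}
We have $Z(x,z)\equiv-Z(z,x)\equiv-Z(z-x,z)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dZ}, every $\partial_r$ kills
\[
Z(x,z)+Z(z,x)+\tfrac12\big(A(x)-A(z)\big)^2\quad\text{and}\quad Z(x,z)+Z(z-x,z)+\tfrac12\big(A(x)-A(z-x)\big)^2\,.
\]
Now apply Theorem~\ref{thm:brown}.
\end{proof}

\subsection{Block degree two}\label{sec:block}
Cutting a word in $0$ and $1$ between each pair of equal neighbours splits it into alternating blocks \cite{Charlton}. The number of cuts is its block degree. Let $\ibl(\ell_1,\ell_2,\ell_3)\in\cL$ be the iterated integral whose word, endpoints included, starts with $0$ and has blocks of lengths $\ell_1,\ell_2,\ell_3\geq1$. For example,
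\begin{equation}\label{eq:blocks}
\ibl(2a+3,1,2b+2)=(-1)^{a+b+1}\zl(\{2\}^a,4,\{2\}^b)\,.
\end{equation}
In even weight, reversing the word and exchanging the letters gives $\ibl(\ell_1,\ell_2,\ell_3)=\ibl(\ell_3,\ell_2,\ell_1)$.

\begin{thm}[{Keilthy \cite[\S\S7--9]{Keilthy}}]\label{thm:keilthy}
There is a polynomial $\phi_n$ with coefficients in $\cL_{2n+2}$ such that
\[
\sum_{\ell_1+\ell_2+\ell_3=2n+4}\ibl(\ell_1,\ell_2,\ell_3)\,x_1^{\ell_1-1}x_2^{\ell_2-1}x_3^{\ell_3-1}=(x_1-x_3)\,\phi_n(x_1,x_2,x_3)\,,
\]
and $\phi_n$ satisfies \eqref{eq:dih} and \eqref{eq:diff}.
\end{thm}

Keilthy works modulo lower block degree, which makes no difference here. In even weight a word of block degree one has equal endpoints, and a word of block degree zero gives $\pm\zl(\{2\}^{n+1})=0$. Both relations pass to even parts, so $\phi_n^+\in\cL\otimes V_n$.

\section{From block relations to double zeta values}\label{sec:relations}

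In this section we assume Theorem~\ref{thm:eval}.

\subsection{The evaluation modulo products}

\begin{cor}\label{cor:mod}
We have
\[
x^2y\,G_4(x,y)\equiv-4S(x)\big[Z^-(u,v)+Z^-(x,y)\big]-4S(y)Z^+(x,y)\,.
\]
\end{cor}

\begin{proof}
Lemma~\ref{lem:sym} gives
\begin{equation}\label{eq:shift}
Z(x,x+y)\equiv-Z(x+y,x)\equiv Z(-y,x)\equiv-Z(x,-y)\,.
\end{equation}
Substitute this into \eqref{eq:main}, using $W\equiv Z$ and the antisymmetry of $Z$.
\end{proof}

\begin{remark}\label{rem:compare}
Since $x=u+v$ and $y=u-v$, \eqref{eq:shift} also gives $-2Z^-(u,v)\equiv Z(u,y)+Z(x,u)$. Hence
\[
x^2y\,G_4(x,y)\equiv S(x)\big[2Z(u,y)+2Z(x,u)-4Z^-(x,y)\big]+4S(y)Z^+(y,x)\,.
\]
The terms $\zm(1,l)$ may be dropped, because $Z(0,z)\equiv-Z(z,0)=0$. What remains are exactly the double zeta terms of \cite[Theorem A.7]{CK}. In $\cL$ we recover \cite[Lemma 4.1]{CK}:
\begin{align*}
(-1)^{a+b}\zl(\{2\}^a,4,\{2\}^b)={}&-4\zl(2a+2,2b+2)+4\zl(2b+1,2a+3)\\
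&+\sum_{\substack{i+j=2a+2b\\ i,j\geq0}}\bigg(\frac1{2^i}\binom{i+1}{2a+1}+\frac1{2^j}\binom{j+1}{2b+1}\bigg)\zl(i+2,j+2)\,.
\end{align*}
\end{remark}

Let $Z_n$ be the image in $\cL[x,z]$ of the degree $2n$ part of $Z$. Its coefficients are the $\zl(k,l)$ of weight $2n+2$, so the next lemma is \eqref{eq:dictionary}.

\begin{lem}\label{lem:dictionary}
We have $\phi_n^+(x,0,y)=-4Z_n^+(x,y)$.
\end{lem}

\begin{proof}
Let $g$ be the image in $\cL[x,y]$ of the degree $2n-2$ part of $G_4$. Set $x_2=0$ in Theorem~\ref{thm:keilthy}. The terms with $\ell_1=1$ or $\ell_3=1$ vanish, since $\phi_n(0,0,y)=\phi_n(x,0,0)=0$ by \eqref{eq:dih}. The others are given by \eqref{eq:blocks} and its reversal, so that
\[
(x-y)\,\phi_n(x,0,y)=-x^2y\,g(x,y)-xy^2g(y,x)\,.
\]
Multiplying by $x+y$ and taking even parts gives
\[
(x^2-y^2)\,\phi_n^+(x,0,y)=-x^2y^2\big(g(x,y)+g(y,x)\big)\,.
\]
By Corollary~\ref{cor:mod},
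\[
-x^2y^2g(x,y)=4xy\big[Z_n^-(u,v)+Z_n^-(x,y)\big]+4y^2Z_n^+(x,y)\,.
\]
Both the bracket and $Z_n^+(x,y)$ change sign under $x\leftrightarrow y$. Symmetrising therefore leaves $4(y^2-x^2)Z_n^+(x,y)$, as required.
\end{proof}

\subsection{Even solutions of the block relations}
Let $U_n$ be the space of homogeneous $h\in\Q[x,z]$ of degree $2n$ with
\[
h(x,z)=-h(z,x)=-h(z-x,z)\,.
\]
By Lemma~\ref{lem:sym}, $Z_n\in\cD_n\otimes U_n$. Put $\hat h(x_1,x_2,x_3)\coloneqq h(x_1-x_2,x_3-x_2)$. The two conditions say that $\hat h$ changes sign under $x_1\leftrightarrow x_3$ and under $x_2\leftrightarrow x_3$. So $h\mapsto\hat h$ identifies $U_n$ with the alternating, translation invariant polynomials of degree $2n$.

Such a polynomial is $\prod_{i<j}(x_i-x_j)$ times a symmetric, translation invariant polynomial. The latter form a polynomial ring on generators of degrees $2$ and $3$, and hence
\begin{equation}\label{eq:dim}
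\dim U_n=\#\{(i,j)\in\Z_{\geq0}^2\mid 2i+3j=2n-3\}=\lfloor n/3\rfloor\,.
\end{equation}

\begin{lem}\label{lem:even}
The map $h\mapsto(\hat h)^+$ is an isomorphism $U_n\to V_n$. An element of $V_n$ is determined by its restriction to $x_2=0$.
\end{lem}

\begin{proof}
Relation \eqref{eq:dih} says that $f$ is alternating, and the operator in \eqref{eq:diff} is the product of the four operators $\partial_{x_1}\pm\partial_{x_2}\pm\partial_{x_3}$. So $\hat h$ satisfies both relations, and $(\hat h)^+\in V_n$.

Homogeneous polynomials of degree $2n$ are dual to homogeneous differential operators of order $2n$ with constant coefficients, and the kernel of an operator is the annihilator of its multiples. As the four factors are pairwise coprime, the kernel of their product is the sum of their kernels. Changing the signs of $x_2$ and $x_3$ carries each of these four kernels to the translation invariant polynomials, and does not affect even parts. So each $f\in V_n$ equals $g^+$ for some translation invariant $g$. After antisymmetrising, we may take $g=\hat h$ with $h\in U_n$. This proves surjectivity.

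Finally, suppose that $(\hat h)^+(x,0,z)=h^+(x,z)$ is zero. Then $h$ is odd in $x$, so $h(x+z,z)=-h(-x,z)=h(x,z)$. Thus $h$ is independent of $x$, and being odd in $x$, it is zero. This proves injectivity and the last claim.
\end{proof}

The last step also shows that the $\zl(\mathrm{odd},\mathrm{odd})$ span $\cD_n$, as is known from \cite{GKZ}.

\subsection{Period polynomials}
Let $\Lambda_n$ be the span of the polynomials $Q_{ij}\coloneqq x^{2i}z^{2j}-x^{2j}z^{2i}$ with $i,j\geq1$ and $i+j=n$. For $Q\in\Lambda_n$ put
\[
(TQ)(x,z)\coloneqq Q(x,z)+Q(z,z-x)+Q(z-x,-x)\,.
\]
The kernel of $T$ on $\Lambda_n$ is, by definition, the space of restricted even period polynomials of degree $2n$.

The commutator $\lambda_{ij}\coloneqq\partial_j\partial_i-\partial_i\partial_j$ is a derivation that lowers the weight by $2n+2$. It therefore kills products in that weight, and defines a linear form on $\cL_{2n+2}$. Lemma~\ref{lem:dZ} gives $\partial_j\partial_iZ=(x^{2i}-(z-x)^{2i})(z^{2j}-x^{2j})$, and so
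\begin{equation}\label{eq:bracket}
\lambda_{ij}(Z_n)=TQ_{ij}\,.
\end{equation}

The next lemma amounts to the known lower bound for $\dim\cD_n$ \cite{Ihara,Schneps}. Its proof is the usual observation from Eichler--Shimura theory that $\mathrm{SL}_2(\Z)$ has no coinvariants in positive degree.

\begin{lem}\label{lem:onto}
Every $h\in U_n$ equals $TQ$ for some $Q\in\Lambda_n$.
\end{lem}

\begin{proof}
On homogeneous polynomials of degree $2n$, define
\[
(\alpha f)(x,z)=f(-z,x)\,,\qquad(\beta f)(x,z)=f(z,z-x)\,,\qquad(\varepsilon f)(x,z)=f(z,x)\,.
\]
Then $\alpha^2=\beta^3=\varepsilon^2=1$, $\varepsilon\alpha=\alpha\varepsilon$, $\varepsilon\beta\varepsilon=\beta^2$, and $T=1+\beta+\beta^2$.

The space $\im(1-\alpha)+\im(1-\beta)$ contains the image of $1-\alpha\beta=(1-\alpha)\beta+(1-\beta)$. This is the difference operator $f\mapsto f(x,z)-f(x,z+x)$, whose image consists of all multiples of $x$. Likewise it contains the image of $1-\beta\alpha$, which consists of all multiples of $z$. So it is the whole space, and we may write $h=f+(1-\beta)g$ with $\alpha f=-f$.

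Since $\beta h=h$ and $\varepsilon h=-h$, we get $3h=Tf$, and then $h=TQ$ with $Q=\frac16(f-\varepsilon f)$. From $\alpha Q=\varepsilon Q=-Q$ we see that $Q$ is antisymmetric and even in each variable. As $T(x^{2n}-z^{2n})=0$, we may subtract a multiple of $x^{2n}-z^{2n}$ to bring $Q$ into $\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
The map $\cD_n^\vee\to U_n$, $\lambda\mapsto\lambda(Z_n)$, is injective because the coefficients of $Z_n$ span $\cD_n$. It is surjective by \eqref{eq:bracket} and Lemma~\ref{lem:onto}. The elements $\phi_n^+$ and $-4(\hat Z_n)^+$ of $\cL\otimes V_n$ agree at $x_2=0$ by Lemma~\ref{lem:dictionary}, so they are equal by Lemma~\ref{lem:even}. Hence $\phi_n^+$ has coefficients in $\cD_n$, and $\lambda\mapsto\lambda(\phi_n^+)$ is $-4$ times the composite of the isomorphisms $\cD_n^\vee\to U_n\to V_n$. Its injectivity shows that the coefficients span $\cD_n$, and \eqref{eq:dim} gives the dimension.
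\end{proof}

Together with \eqref{eq:bracket}, this proof also gives the counterpart of \cite[Proposition 3.7]{CK}, with the generators of the motivic Lie algebra viewed as derivations.

\begin{cor}
A combination $\sum c_{ij}\lambda_{ij}$ kills $\phi_n^+$ if and only if $\sum c_{ij}Q_{ij}$ is a period polynomial.\qed
\end{cor}

\section{Proof of the evaluation}\label{sec:proofs}

\subsection{The analytic identity}\label{sec:analytic}
After multiplication by $y(x^2-y^2)$, both sides of \eqref{eq:main} are power series converging near the origin. It is therefore enough to treat real $x,y$ with $0<y<x<\frac12$.

\begin{lem}\label{lem:integral}
We have
\[
\pi x^2y\,G_4(x,y)=\iint_{0<s<t<\pi}(1-\cos xs)\cot\frac s2\,\cot\frac t2\,\sin\big(y(\pi-t)\big)\dd s\dd t\,.
\]
\end{lem}

\begin{proof}
By definition $G_4=\sum_{n\geq1}a_nb_n/n^4$, where
\[
a_n=\prod_{0<k<n}\Big(1-\frac{x^2}{k^2}\Big)\,,\qquad b_n=\prod_{k>n}\Big(1-\frac{y^2}{k^2}\Big)=\frac{n!^2}{\Gamma(n+1+y)\Gamma(n+1-y)}\,.
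\]
Put $\sigma(s)=4\sin^2\frac s2$. The classical expansion $\cos xs={}_2F_1(x,-x;\frac12;\sin^2\frac s2)$ and Cauchy's beta integral \cite[15.4.12 and 5.12.5]{DLMF} read
\[
1-\cos xs=x^2\sum_{n\geq1}\frac{a_n\,\sigma(s)^n}{n^2\binom{2n}n}\,,\qquad\int_0^\pi\sigma(t)^n\cos\big(y(\pi-t)\big)\dd t=\pi\binom{2n}nb_n\,.
\]
Insert the first formula into the double integral; all terms are positive. Since $\cot\frac s2\dd s=\mathrm{d}\sigma/\sigma$, integration over $s$ replaces $\sigma(s)^n\cot\frac s2$ by $\sigma(t)^n/n$. Integration by parts then gives
\[
\int_0^\pi\frac{\sigma(t)^n}n\cot\frac t2\,\sin\big(y(\pi-t)\big)\dd t=\frac y{n^2}\cdot\pi\binom{2n}nb_n\,.
\]
Summing over $n$ proves the lemma.
\end{proof}

For a function $f$ of $(m,n)\in\Z^2$ we write
\[
\langle f\rangle\coloneqq\lim_{\rho\uparrow1}\sum_{m,n\in\Z}\sgn(mn)\,\rho^{|m|+|n|}f(m,n)\,,
\]
where $\sgn0=0$. This is unchanged by $m\leftrightarrow n$, and changes sign under $m\mapsto-m$ or $n\mapsto-n$. We abbreviate $X=x+m$ and $Y=y+n$.

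\begin{lem}\label{lem:lattice}
For non-zero $w,z,z'\in(-1,1)$, and for $x,y$ as above,
\begin{align}
\Big\langle\frac1{w+m}\Big(\frac1{z+m+n}-\frac1{z'+m+n}\Big)\Big\rangle&=4W(w,z)-4W(w,z')\,,\label{eq:full}\\
\Big\langle\frac{\delta_{m+n\text{ even}}}{X^2-Y^2}\Big\rangle&=W^-(v,u)-W^-(u,v)\,.\label{eq:sub}
\end{align}
\end{lem}

\begin{proof}
Expanding in geometric series shows that
\begin{equation}\label{eq:Zsum}
2Z(w,z)=\sum_{\pm}\ \sideset{}{'}\sum_{0<m\leq k}\frac1{m\pm w}\Big(\frac1{k\pm z}-\frac1k\Big)\,,
\end{equation}
where the two signs agree, and the prime means that terms with $m=k$ are halved.

For \eqref{eq:full}, put $k=m+n$. By symmetry we may replace $1/(w+m)$ by
\[
g(m,n)=\frac12\Big(\frac1{w+m}+\frac1{w+n}\Big)=\frac{2w+k}{2(w+m)(w+n)}\,.
\]
The summand is then bounded by a constant times $(1+|m|)^{-1}(1+|n|)^{-1}(1+|k|)^{-1}$. This is summable, since the terms with $\max(|m|,|n|,|k|)=R$ contribute $O(R^{-2}\log R)$. So we may put $\rho=1$ and sum along the lines $m+n=k$.

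On each line $g$ sums to $\pi\cot\pi w$. The weight $1+\sgn(mn)$ is $2$ for $m$ strictly between $0$ and $k$, is $1$ for $m\in\{0,k\}$, and is $0$ otherwise. As $1/w-\pi\cot\pi w=2E(w)$, we obtain, for $k\geq0$,
\[
\sum_{m+n=\pm k}\sgn(mn)\,g(m,n)=2E(w)+2\sideset{}{'}\sum_{0<m\leq k}\frac1{w\pm m}\,.
\]
Multiply by $1/(z\pm k)-1/(z'\pm k)$ and sum over all lines. The first term gives $2\pi E(w)(\cot\pi z-\cot\pi z')$, and by \eqref{eq:Zsum} the second gives $4Z(w,z)-4Z(w,z')$. This is \eqref{eq:full}.

For \eqref{eq:sub}, put $m=i+j$ and $n=i-j$ with $(i,j)\in\Z^2$. Then
\[
X^2-Y^2=4(u+i)(v+j)\,,\quad\sgn(mn)=\sgn(|i|-|j|)\,,\quad|m|+|n|=2\max(|i|,|j|)\,.
\]
Group the terms $(\pm i,\pm j)$, using
\[
\frac1{u+i}+\frac1{u-i}=-2\sum_{a\geq1}\frac{u^{2a-1}}{i^{2a}}\qquad(i>0)\,.
\]
The grouped series converges absolutely, so we may put $\rho=1$. The terms with $ij\neq0$ give $Z^-(v,u)-Z^-(u,v)$. Those with $i=0$ give $E(v)/(2u)$, and those with $j=0$ give $-E(u)/(2v)$. Since $W^-(v,u)=Z^-(v,u)+E(v)/(2u)-E(u)E(v)$, this is \eqref{eq:sub}.
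\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
For $0<s<\pi$, the positive function
\[
c_\rho(s)\coloneqq2\sum_{m\geq1}\rho^m\sin ms=\frac{2\sin s}{\rho+\rho^{-1}-2\cos s}
\]
increases to $\cot\frac s2$ as $\rho\uparrow1$. By monotone convergence, we may replace both cotangents in Lemma~\ref{lem:integral} by $c_\rho$ and take the limit afterwards. The addition formulas give
\begin{align*}
c_\rho(s)\cos xs&=\sum_{m\in\Z}\sgn(m)\rho^{|m|}\sin Xs\,,\\
c_\rho(t)\sin\big(y(\pi-t)\big)&=\sum_{n\in\Z}\sgn(n)\rho^{|n|}(-1)^n\cos\big(Y(\pi-t)\big)\,.
\end{align*}
We integrate term by term, using
\begin{align*}
\frac{(-1)^n}\pi\iint_{0<s<t<\pi}\sin Xs\,\cos\big(Y(\pi-t)\big)\dd s\dd t
&=\frac{(-1)^n}\pi\cdot\frac{X\sin\pi Y-Y\sin\pi X}{Y(X^2-Y^2)}\\
&=\frac{X\,S(y)}{Y(X^2-Y^2)}-\frac{(-1)^{m+n}S(x)}{X^2-Y^2}\,.
\end{align*}
The term $1$ in $1-\cos xs$ is the case $x=0$ of this calculation. Hence
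\begin{equation}\label{eq:fourier}
x^2y\,G_4(x,y)=S(x)\Big\langle\frac{(-1)^{m+n}}{X^2-Y^2}\Big\rangle-S(y)\Big\langle\frac X{Y(X^2-Y^2)}-\frac m{Y(m^2-Y^2)}\Big\rangle\,,
\end{equation}
provided that the two limits exist. We compute them from the partial fractions
\[
\frac1{X^2-Y^2}=\frac1{2X}\Big(\frac1{X+Y}+\frac1{X-Y}\Big)\,,\qquad
\frac X{Y(X^2-Y^2)}=\frac1{2Y}\Big(\frac1{Y+X}-\frac1{Y-X}\Big)\,.
\]
In the term with $X-Y$, substitute $n\mapsto-n$. Then \eqref{eq:full} gives
\begin{equation}\label{eq:all}
\Big\langle\frac1{X^2-Y^2}\Big\rangle=2W(x,x+y)-2W(x,x-y)\,.
\end{equation}
As $(-1)^{m+n}=2\delta_{m+n\text{ even}}-1$, equations \eqref{eq:sub} and \eqref{eq:all} show that the first limit in \eqref{eq:fourier} is twice the first bracket in \eqref{eq:main}. In the terms with $Y-X$ and $Y-m$, substitute $m\mapsto-m$. The second limit becomes
\[
\Big\langle\frac1{2(y+n)}\Big(\frac1{y+x+m+n}+\frac1{y-x+m+n}-\frac2{y+m+n}\Big)\Big\rangle\,,
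\]
which by \eqref{eq:full} is twice the second bracket in \eqref{eq:main}.
\end{proof}

\subsection{The motivic identity}
The series now have motivic coefficients again. We show that $\partial_r$ carries \eqref{eq:main} to $\Delta$ times Zagier's formula \eqref{eq:zagier}, where $\Delta\coloneqq y^{2r}-x^{2r}$.

On the left hand side the calculation is that of \cite[Appendix B]{CK}. Number the letters of the word
\[
0,\{1,0\}^a,1,0,\mathbf{0},0,\{1,0\}^b,1
\]
starting from zero. Every even position holds a $0$, and every odd position holds a $1$, except for the bold letter. The two ends of a subword in $\D_{2r+1}$ have positions of equal parity, so they differ only if one of them is the bold letter. This leaves the subwords $(1;0,\{1,0\}^r;\mathbf{0})$, if $r\leq a$, and $(\mathbf{0};0,\{1,0\}^r;1)$, if $r\leq b$. By \eqref{eq:zeta1} they give $-2\zl(2r+1)$ and $2\zl(2r+1)$. Deleting their interiors leaves the words of $\zm(\{2\}^{a-r},3,\{2\}^b)$ and $\zm(\{2\}^a,3,\{2\}^{b-r})$. The coefficients of $-G_4$ and $-G_3$ are exactly the iterated integrals of such words. So $G_4$ has coefficients in $\cH'$, and
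\[
\partial_r\big(\tfrac12x^2y\,G_4\big)=\Delta\cdot x^2y\,G_3\,.
\]

On the right hand side, $\partial_r$ kills $S$ and $W-Z$. Since $u+v=x$ and $u-v=y$, Lemma~\ref{lem:dZ} gives $\partial_rW(y,y)=0$ and
\begin{align*}
\partial_r\big[W^-(v,u)-W^-(u,v)\big]&=\Delta\big(A(v)-A(u)\big)\,,\\
\partial_rW(x,x\pm y)&=-\Delta\big(A(x\pm y)-A(x)\big)\,,\\
\partial_rW(y,y\pm x)&=\Delta\big(A(y\pm x)-A(y)\big)\,.
\end{align*}
So $\partial_r$ sends each bracket of \eqref{eq:main} to $\Delta$ times the corresponding bracket of \eqref{eq:zagier}.

Now multiply the difference of the two sides of \eqref{eq:main} by $y(x^2-y^2)$. Each coefficient of the resulting power series lies in $\cH'$, is homogeneous of even weight, and is killed by every $\partial_r$. Its period is zero by Section~\ref{sec:analytic}, so it vanishes by Theorem~\ref{thm:brown}. This completes the proof of Theorem~\ref{thm:eval}.\qed

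\section{An application to double \texorpdfstring{$t$}{t} values}\label{sec:t}

Hoffman's multiple $t$ values \cite{Hoffman} are defined by the same series as MZVs, with all summation variables odd. Charlton and Keilthy showed that $t(2a,2b)$ descends to classical double zeta values \cite[Proposition 5.3]{CK}. Here the descent comes from the lattice points omitted in \eqref{eq:sub}.

\begin{prop}
As an identity of series with real coefficients,
\begin{multline*}
4\sum_{a,b\geq1}\big(t(2b,2a)-t(2a,2b)\big)(x+y)^{2a-1}(x-y)^{2b-1}\\
=2W(x,x+y)-2W(x,x-y)-W^-(v,u)+W^-(u,v)\,.
\end{multline*}
\end{prop}

\begin{proof}
By \eqref{eq:sub} and \eqref{eq:all}, the right hand side is $\langle\delta_{m+n\text{ odd}}/(X^2-Y^2)\rangle$. Here $i=m+n$ and $j=m-n$ run over all pairs of odd integers, and $X^2-Y^2=(x+y+i)(x-y+j)$. Grouping the terms $(\pm i,\pm j)$ as in the proof of \eqref{eq:sub} gives the left hand side.
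\end{proof}

This determines each $t(2a,2b)$, because $t(2a,2b)+t(2b,2a)=t(2a)t(2b)-t(2a+2b)$ and $t(k)=(1-2^{-k})\zeta(k)$.

\appendix
\section{The individual coefficients}\label{sec:coeff}

For $k+l$ even, put $\kappa(k,l)\coloneqq\zeta(k,l)+\frac12\zeta(k+l)-\delta_{k\text{ even}}\,\zeta(k)\zeta(l)$. We write $[q^j]$ for the coefficient of $q^j$.

\begin{cor}
For $a,b\geq0$, both numerically and motivically,
\[
\zeta(\{2\}^a,4,\{2\}^b)=\sum_{\substack{r+h=a+b+2\\ r\geq1,\ h\geq0}}\frac{(-1)^r\pi^{2h}}{(2h+1)!}\bigg(d_r\,\zeta(2r)+4\sum_{\substack{k+l=2r\\ k\geq1,\ l\geq2}}c_{k,l}\,\kappa(k,l)\bigg)\,,
\]
where
\begin{align*}
c_{k,l}&=\delta_{k\text{ even}}\,2^{2-k-l}\,[q^{2b+1}]\big((1-q)^{k-1}(1+q)^{l-1}\big)-\binom{l-1}{2b+1}-\binom{l-1}{2a+2}\,,\\
d_r&=2-2^{3-2r}\sum_{j=0}^{2b+1}\binom{2r-1}j\,.
\end{align*}
\end{cor}

\begin{proof}
We have $W(x,z)=\sum\kappa(k,l)x^{k-1}z^{l-1}+E(x)/(2z)$. Double \eqref{eq:main}, expand in $q=y/x$, and take the coefficient of $x^{2a+2}y^{2b+1}$. The terms $\kappa(k,l)$ give $4c_{k,l}$ by the binomial theorem. The polar terms that multiply $S(y)$ contain no positive power of $x$, so they do not contribute. Those that multiply $S(x)$ add up to
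\[
\sum_{r\geq1}\zeta(2r)x^{2r-2}\big(f_r(-q)-f_r(q)\big)\,,\qquad f_r(q)=\frac{2^{2-2r}(1+q)^{2r-1}-1}{1-q}\,,
\]
and $-2[q^{2b+1}]f_r=d_r$.
\end{proof}

For example, $a=b=0$ gives $\zeta(4)=2\zeta(2)^2-12\kappa(1,3)-4\kappa(2,2)$, where the three terms are $5\zeta(4)$, $-9\zeta(4)$ and $5\zeta(4)$.

Finally, the zeta star values are defined by allowing equalities among the summation variables. Euler's product for the sine gives the well-known identity
\[
\sum_{a,b\geq0}\zeta^\star(\{2\}^a,4,\{2\}^b)x^{2a}y^{2b}=\sum_{n\geq1}\frac1{n^4}\prod_{0<k\leq n}\Big(1-\frac{x^2}{k^2}\Big)^{-1}\prod_{k\geq n}\Big(1-\frac{y^2}{k^2}\Big)^{-1}=\frac{xy\,G_4(y,x)}{S(x)S(y)}\,.
\]
This is a formal consequence of the stuffle product, so it also holds motivically \cite{Souderes}. Theorem~\ref{thm:eval} therefore evaluates $\zeta^\star(\{2\}^a,4,\{2\}^b)$ as well.

\end{document}
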